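**Accounting for electron–electron coupling in the Peierls instability: dimerization of the Hubbard–Peierls chain at every repulsion and every lattice stiffness.**

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half filled Hubbard–Peierls chain is shown to dimerize for every on-site repulsion and every stiffness of the lattice. A bond alternation $\delta$ gains an electronic energy of at least $\delta^{2-\kappa}$ per site, with $\kappa>0$, along a sequence $\delta\to0$. As a consequence, in the relaxed geometry of the ground state or of any fixed excited state, bond alternation fails at only a bounded number of sites, however long the chain. The proof takes two facts from the exact solution of the uniform chain and uses no perturbation expansion or continuum approximation.

&nbsp;

Bond alternation and solitons in conjugated polymers are usually explained by electron–lattice coupling alone [1], while the spectra of these systems require electron–electron repulsion. Rossi [2] minimized the total energy with both couplings for chains of up to eight carbon atoms. He found that the alternating ground state and the distorted excited states survive the repulsion, and he expected the same for long chains. This expectation presupposes that the long interacting chain dimerizes. For a stiff lattice that is a delicate matter, since the electronic gain must beat an arbitrarily large multiple of $\delta^2$.

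Numerical work has reached about a hundred sites [3], and continuum and perturbative arguments predict the instability [4]. Exact results are more limited. The case without repulsion is settled [5]. With repulsion, Lieb and Nachtergaele [6] proved that rings of $4k+2$ sites have a minimizer of period at most two, which leaves open whether it is uniform. Continuity gives dimerization only below a repulsion that depends on the stiffness.

In this letter the instability is established for all repulsions and all stiffnesses. In units of the bare hopping, the hamiltonian and the total energy of ref. [2], with on-site repulsion $U=v_0>0$, are
$$H=-\sum_n t_nk_n+U\sum_n\bigl(n_{n\uparrow}-\tfrac12\bigr)\bigl(n_{n\downarrow}-\tfrac12\bigr),\qquad E_T=\langle H\rangle+\gamma\sum_n(t_n-1)^2. \tag{1}$$
Here $k_n=\sum_\sigma(b_{n\sigma}+b^\dagger_{n\sigma})$ and $b_{n\sigma}=c^\dagger_{n\sigma}c_{n+1,\sigma}$. Two published results on the uniform chain, both obtained from the Bethe ansatz, will be used.

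(i) There is a Mott gap [7]: for some $\mu_0>0$, a term $-\mu\sum_n(n_n-1)$ with $|\mu|\le\mu_0$ does not change the ground state energy per site.

(ii) The spin susceptibility is finite and nonzero [8]: a term $-B\sum_nS^z_n$ with $|B|\le1$ lowers that energy by an amount between $cB^2$ and $CB^2$.

Throughout, $c$ and $C$ denote positive constants which may depend on $U$. Put $M=\sum_n(-1)^nS^z_n$, and let $e(\delta,h)$ be the ground state energy per site of $H-hM$ with $t_n=1+(-1)^n\delta$. Define the gains $F(\delta)=e(0,0)-e(\delta,0)$ and $G(h)=e(0,0)-e(0,h)$. Since $e$ is concave and even in each variable,
$$\max\{F(\delta),G(h)\}\le e(0,0)-e(\delta,h)\le\tfrac12\bigl[F(2\delta)+G(2h)\bigr]. \tag{2}$$

**Theorem.** *For every $U>0$ the following hold.*

*(a) There is $\varepsilon>0$ such that $G(h)\ge c\,h^{2/(1+\varepsilon)}$ for small $h>0$.*

*(b) There is $\kappa>0$ such that $F(\delta)\ge\delta^{2-\kappa}$ along a sequence $\delta\to0$.*

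*(c) For every $\gamma>0$ there are $d,C>0$, independent of the length of the open chain, with this property. If a state and a geometry have $E_T$ within $E$ of the minimum, then $|t_n-t_{n-1}|>d$ at all but $C(1+E)$ sites.*

Part (a) comes from the roughness of spin world lines. Part (b) transfers this singular response from the staggered field to the bond alternation, by means of an exact commutator identity.

Both parts use Lieb's positivity [9]. After the substitution $c_{j\downarrow}\to(-1)^jc^\dagger_{j\downarrow}$, a state becomes a matrix $W$ on the spinless Fock space. The operators $(-1)^jS^+_j$ and $(-1)^jS^-_j$ become
$$P^\dagger_jW=c^\dagger_jWc_j,\qquad P_jW=c_jWc_j^\dagger .$$
The evolution $e^{-\tau(H-hM)}$ is, up to a constant factor, a limit of products of maps $W\mapsto\Gamma(g)W\Gamma(g)^\dagger$ and $1+\lambda P_j^\dagger P_j$ with $\lambda>0$. Here $\Gamma$ denotes second quantization. All these maps are completely positive, so time ordered products of $P$'s and $P^\dagger$'s have nonnegative expectations. Lieb's argument also shows that the lowest energy is attained at half filling. Applied with the field rotated to the $x$ axis, it shows that the half filled ground state is unique for $h>0$.

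&nbsp;

To prove (a), take the uniform chain with $L$ sites at inverse temperature $L$, where $L$ is twice a large power of 3, and put $V=L^2$. The limit $L\to\infty$ is taken first, and factors $e^{o(V)}$ are omitted.

The partition function of the open chain is a sum of positive weights over histories of occupation numbers. Each hop has weight $d\tau$. Each empty or doubly occupied site, called a charge site, costs $U/2$ per unit time. The same weights define a model on a ring. Its histories include those of the open chain, and the two partition functions differ by $e^{O(L)}$. Upper bounds on probabilities can therefore be proved on the ring.

A hop either exchanges a singly occupied site with a charge site, or converts two opposite spins into an empty–double pair or back. Hence the singly occupied sites trace disjoint *spin loops*, directed upward for spin up and downward for spin down, with a unit horizontal step at each hop. The charge sites trace *charge loops* in the same way [10]. Given the loops, their orientations are independent and uniformly distributed.

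On the open chain, the direction of a given spin loop at site $j$ is determined by the parity of the number of singly occupied sites to the left of $j$. Thus, on a loop with orientation label $\omega=\pm1$,
$$(-1)^jS^z_j(\tau)=\tfrac12\,\omega\,p(j,\tau), \tag{3}$$
where $p=\pm1$ is the parity of the number of charge sites to the left of $j$. A contractible charge loop contributes a factor $-1$ to $p$ exactly when it surrounds $(j,\tau)$.

Fields $f$ will be coupled to the oriented loops $\Lambda$ of one type through their line integrals $f(\Lambda)$. A uniform magnetic field or chemical potential couples to the vertical displacement. A bond field $\varphi_n(\tau)$, with $|\varphi|\le1$, couples to the horizontal steps. In each case
$$\Bigl\langle\exp\sum_\Lambda f(\Lambda)\Bigr\rangle\le\exp\bigl(C\|f\|^2\bigr), \tag{4}$$
where $\|f\|^2$ is the space–time integral of $f^2$. For uniform fields this follows from (i) and (ii), and for a chemical potential below $\mu_0$ the right side can be replaced by 1. For $\varphi$ it holds because the hermitian part of the generator is $H$ with hopping constants $\cosh\varphi$.

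Cut the torus into an even number of equal slices, all horizontal or all vertical. The weight of a slice is a kernel between its boundary data, which are the occupations at one time or the list of hops across one bond. The transposed kernel describes the mirror image, with particles and holes exchanged in the vertical case. By Hölder's inequality for traces, a product of slice weights is bounded by the geometric mean of the partition functions in which one slice is repeated by reflection. Used in both directions, this is the chessboard estimate for rectangular cells [11]. All slices and cells below have sides which are powers of 3.

The first task is to bound crossings. An arc crosses a slice if it joins the two boundaries while staying inside. Let $X_w$ be the total number of spin arcs crossing the slices of thickness $w$, and put $\mathcal P_w(\lambda)=\log\langle e^{\lambda X_w}\rangle$.

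Take slices of thickness $3w$ and a field $f$ supported in their middle thirds. The field is uniform and magnetic for horizontal slices, and is a bond field for vertical ones. Enlarge the sum over histories by allowing an optional reversal of orientation at one point of each arc that crosses an outer third. A loop with $m\ge1$ such points then has $m$ independently oriented segments.

An arc $\alpha$ crossing a whole slice contains exactly two such points, and all its passages through the middle third lie between them. It therefore contributes a factor $\cosh f(\alpha)$, while every other segment contributes at least 1. In Hölder's inequality a repeated outer third gives at most $\langle2^{X_w}\rangle$, and a repeated middle third is bounded by (4). Hence
$$\log\Bigl\langle\prod_\alpha\cosh f(\alpha)\Bigr\rangle\le C\|f\|^2+\tfrac23\,\mathcal P_w(\log2). \tag{5}$$

A constant field with $|f(\alpha)|=\lambda+\log2$ gives
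$$\mathcal P_{3w}(\lambda)\le C(1+\lambda^2)V/w^2+\tfrac23\mathcal P_w(\log2).$$
Take $\lambda=10\log2$. By convexity, $\mathcal P_{3w}(\log2)\le CV/w^2+\mathcal P_w(\log2)/15$ for $w\ge9$. Also $\mathcal P_9(\log2)\le CV$, since $X_9$ is bounded by $V$ or by the number of hops. As $9/15<1$, induction gives $\mathcal P_w(\log2)\le CV/w^2$ for all $w\ge 9$.

Now take any set of cells $Q$ from a grid with cell width $x\ge27$ and height $y\ge27$. Let $n_Q$ count disjoint arcs crossing $Q$ inside $Q$. The chessboard estimate and (5) give $\langle\exp\lambda\sum n_Q\rangle\le\exp\sum c_Q$, with
$$c_Q=C(1+\lambda^2)\frac xy\qquad\text{or}\qquad c_Q=C(1+\lambda^2)\frac{|A_Q|}{x^2}+C\frac yx . \tag{6}$$
The first value applies to crossings from bottom to top. The second applies, for $\lambda\le x/5$, to crossings from left to right inside a prescribed region $A_Q\subset Q$; it is obtained by supporting the bond field on $A_Q$. The same proof works for charge arcs. For these, by (i), the first value improves to $c_Q=Cx/y$ when $1\le\lambda\le cy$.

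Call a spin loop which winds around the time circle a *through loop*. With $k$ such loops, a field $B$ multiplies the weight by $\cosh^k(BL/2)$. By the lower bound in (ii), values $k\ge cBL$ carry at least half of the expectation of this factor. The Schwarz inequality and the upper bound in (ii) then show that, on the open chain,
$$\mathrm{Prob}(k\ge cBL)\ge\exp(-C_0B^2V). \tag{7}$$
From now on we work on this event, with $B$ small.

The through loops will be shown to be rough, following the idea of Aizenman and Burchard [12] that the absence of straight runs forces a dimension above one. Fix a large power $K$ of $3^8$, then a large power $w_0$ of 3, and put $w_j=K^jw_0$. Let $J$ be the last index with $w_J\le c_1/B$.

An arc of *span* $w$ ends on first reaching distance $w$ from its starting point. Let $N_j$ be the largest number of nonoverlapping arcs of span $w_j$ on the through loops. Each through loop contributes at least $L/2w_j$ of them, so for small $c_1$ we have $N_j\ge2C_0B^2V$ for all $j\le J$. In view of (7), an event may be discarded if its probability jointly with $N_j=N$ is at most $e^{-N}$ for each $N$.

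In a maximal family, the gaps between consecutive arcs have diameter below $w_j$. The endpoints of a maximal family of $N$ arcs can therefore be recorded to precision $w_j$ in at most $C^N$ ways. They can be recorded to precision $D=w_jK^{-1/2}$ in at most $(CK)^{2N}$ ways.

Call an arc of span $w=w_j$ *thin* if it stays within $4D$ of the straight line through its ends. Put $w'=wK^{-1/8}$. There are two cases.

- If the ends differ horizontally by at most $3w'$, the arc crosses a cell of width $27w'$ and height $w/9$ from bottom to top, in one of three shifted grids. Apply (6) with $\lambda=K^{1/16}$, for which $c_Q\le C$.
- Otherwise it crosses a cell of width $w'$ and height $9w$ from left to right, again in one of three grids. It does so inside a tube of area $CwD=Cw'^2K^{-1/4}$ which is fixed by the record. Apply (6) with $\lambda=cK^{1/4}$, taking for $A_Q$ the union of the tubes assigned to $Q$.

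It follows that $n$ thin arcs with prescribed records and cells have probability at most $\exp(-cK^{1/16}n)$. For large $K$ this beats the number of records and of choices of arcs and cells. So we may assume that, for each $j\le J$, at most half the arcs of a maximal family are thin.

An arc of span $Kw$ contains $K$ nonoverlapping arcs of span $w$. It contains $K+1$ of them if it has a point whose distances to the two ends add up to at least $(K+2)w$. If it has no such point, it lies in an ellipse of semi-minor axis $w\sqrt{K+1}$ and is thin. Hence $N_j\ge(K+\frac12)N_{j+1}$. Defining $\varepsilon$ by $K^{1+\varepsilon}=K+\frac12$, we obtain
$$w_jN_j\le Cw_j^{-\varepsilon}N_0,\qquad N_0\ge cB^{1-\varepsilon}V. \tag{8}$$
An arc of span $w_0$ which is not thin has vertical extent at least 1. The total vertical length of the through loops is thus at least $N_0/2$.

To turn this length into a staggered moment, the sign $p$ in (3) must be controlled. This is where the Mott gap enters. Use blocks of height $y$ and width $x=y^{3/2}$, and call a block *active* if a charge arc joins it to the outside of its $3\times3$ neighborhood. Such an arc crosses a nearby $9x\times y$ cell vertically or a nearby $x\times9y$ cell horizontally, in one of six grids. Apply (6) with $\lambda=cy$ or $\lambda=cy^{1/2}$ respectively. Then any $n$ prescribed blocks are all active with probability at most $q^n$, where $q\to0$ as $y\to\infty$. Fix $y$ so that $q$ beats the exponential number of connected sets of blocks.

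Let $R$ be one of the $w_j$, large but independent of $B$. For $R\le w_j\le w_J$, consider the grid squares of side $w_j$ within distance $3w_{j+1}$ of the through loops. There are at most $CN_j$ of them. Mark those which meet a charge loop of diameter above $w_j$.

Next to each marked square there is a connected set of at least $cw_j$ active blocks. So $n$ prescribed, well separated squares are all marked with probability at most $e^{-cw_jn}$. The squares in question can be chosen in at most $C^{N_j}$ ways, so we may assume that at most $CN_j/w_j$ are marked.

Call a point *spoiled* if it lies within $2w_{j+1}$ of a marked square of side $w_j$, for some $j$. By (8) the spoiled area is at most
$$C\sum_{w_j\ge R}w_jN_j\le CR^{-\varepsilon}N_0 ,$$
with $C$ independent of $R$. Fix $R$ so that this is below $N_0/100$.

At an unspoiled point of a through loop, no charge loop of diameter above $R$ comes within distance $R$. Moreover $p=\nu\,p_R$ there. Here $p_R$ is the parity of the surrounding charge loops of diameter at most $R$. The sign $\nu$ is due to loops of diameter above $w_J$, and it takes a single value at the unspoiled points of each square of side $w_J$. There are at most $e^{CB^2V}$ patterns $\nu$.

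Next, $p_R$ is replaced by a polynomial. Divide space–time into cells of side $R$. Call a cell exceptional if two hops in its $7\times7$ neighborhood are less than $s$ apart in time. Bounding hopping operators by their norms shows that $n$ cells with disjoint neighborhoods are all exceptional with probability at most $(CR^3s)^n$.

For small $s$, the same counting of records lets us assume that the exceptional cells met by through loops have area below $N_0/100$. The same bound holds for the points, in the other cells they meet, which lie within time $s^2$ of a hop in that neighborhood. Call these points spoiled too.

Let $\chi$ be the indicator of single occupation in the window of side $6R$ centered at a point. Consider the histories for which that point is singly occupied, the hops are at least $s$ apart, no hop is within $s^2$ of the central time, and no charge arc of diameter above $R$ comes closer than $R$. For these, $\chi$ determines the nearby loops. Those with $p_R=1$ and those with $p_R=-1$ form disjoint weakly compact sets of functions $\chi$. By the Urysohn and Stone–Weierstrass theorems there is a polynomial $\Phi$ in finitely many averages $\int g\chi$ such that $|\Phi|\le2$ always, and $|\Phi-p_R|\le1/10$ on both sets.

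The weight $U/2$ of the charge sites can be represented by Poisson points of rate $U/2$, each of which inserts the projector onto single occupation. Given a history, these points are Poisson distributed on the singly occupied sites. A monomial $\prod_{i=1}^m\int g_i\chi$ is then the conditional mean of $(2/U)^m\sum\prod_ig_i(x_i)$, the sum running over distinct Poisson points $x_i$.

So $\Phi$ is the conditional mean of a function $\zeta$ of the Poisson points in the window. Setting $\zeta=0$ when the window holds too many points makes $\zeta$ bounded and changes $\Phi$ uniformly by less than $1/10$. We use this modified $\Phi$.

For a cell $a$, put $Z_a=\sum_j\int d\tau\,(-1)^jS^z_j\,\Phi$, with $(j,\tau)$ ranging over $a$. Split the cells into 49 classes, each with disjoint neighborhoods, omitting those near the ends of the chain or near $\tau=0$. For any class and any signs $\nu_a$,
$$\Bigl\langle\prod_a(1+h\nu_aZ_a)\Bigr\rangle\le\exp\bigl(V\,G(Ch)\bigr). \tag{9}$$

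To see this, expand the product, replace each $\Phi$ by $\zeta$, and fix the Poisson points. The projectors are invariant under spin rotations, so each $S^z$ can be replaced by $S^x$. In Lieb's representation the projector is $W\mapsto nWn+(1-n)W(1-n)$, which is completely positive. Every remaining trace is therefore nonnegative. Replacing $\nu_a\zeta$ by $\max|\zeta|$ leaves a part of the positive Dyson series for a staggered field $Ch$ along $x$, which proves (9).

On the other hand, $Z_a$ is bounded, so $1+h\nu_aZ_a\ge\exp(h\nu_aZ_a-Ch^2)$ for small $h$. By (3), $\sum_a\nu_aZ_a=\sum_\Lambda\omega_\Lambda z_\Lambda$, where the $z_\Lambda$ do not depend on the orientations. Averaging over orientations gives $\prod_\Lambda\cosh(hz_\Lambda)$.

Unspoiled points carry at least nine tenths of the vertical length of the through loops. So on the event (7), less the discarded parts, some class and some pattern $\nu$ make the sum of $z_\Lambda$ over the through loops at least $cN_0$. Summing (9) over classes and patterns, and using (8), gives
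$$G(Ch)\ge c\,hB^{1-\varepsilon}-CB^2-Ch^2 .$$
Taking $B$ to be a small multiple of $h^{1/(1+\varepsilon)}$ proves (a).

&nbsp;

The proof of (b) uses a ring whose length $L$ is a multiple of 4, with antiperiodic boundary conditions. From now on $H$ includes the alternation and the term $-hM$, with $h>0$. Let $\Psi$ be its ground state, $E$ its energy and $m=\langle M\rangle/L$. Let $\mathcal G=(H-E)^{-1}$ on the complement of $\Psi$. For space–time points $x$ and $y$, write $T(x,y)\ge0$ for the time ordered expectation of $P^\dagger(x)P(y)$.

The first ingredient is a bound on four point functions. It is a consequence of the Lee–Yang property, recently established for Hubbard models in ref. [13]. The form needed here has a short direct proof.

Call $W$ *stable* if $f_W(Z)=\mathrm{Tr}\,W\Gamma(Z)$ is nonzero for every $L\times L$ matrix with $Z+Z^\dagger>0$. The identity is stable, since then $f_W=\det(1+Z)$. With $E_{jj}$ a matrix unit, the basic maps act on $f_W$ as follows.

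- $W\mapsto\Gamma(g)W\Gamma(g)^\dagger$ replaces $Z$ by $g^\dagger Zg$.
- $1+sP_j$ replaces $Z$ by $Z+sE_{jj}$.
- $1+s'P_j^\dagger$ replaces $Z$ by $(Z^{-1}+s'E_{jj})^{-1}$ and multiplies by $1+s'Z_{jj}$.

All three preserve stability when $\mathrm{Re}\,s\ge0$ and $\mathrm{Re}\,s'\ge0$.

So does $1+\lambda P^\dagger_jP_j$. Otherwise, at some $Z$, the value of $f$ for $(1+s'P^\dagger_j)(1+sP_j)W$ would be proportional to $1+\alpha s+\alpha's'-ss'/\lambda$, with no zeros in the closed right half planes. Setting $s=0$ shows that $\alpha'=0$ or $\mathrm{Re}\,\alpha'>0$. As $s'\to+\infty$ the root in $s$ tends to $\lambda\alpha'$, so $\alpha'=0$. Likewise $\alpha=0$. But then $s=s'=\sqrt\lambda$ is a zero.

The state $\Psi$ is the normalized limit of $e^{-\tau H}$ applied to the identity matrix. By Hurwitz's theorem, the time ordered expectation
$$\Bigl\langle\prod_{i=1,2}\bigl(1+a_iP^\dagger(x_i)\bigr)\bigl(1+a'_iP(y_i)\bigr)\Bigr\rangle=1+\sum_{i,j}T(x_i,y_j)\,a_ia'_j+T_4\,a_1a_2a'_1a'_2$$
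has no zeros with all four variables in the open right half plane. Put $p_1=T(x_1,y_1)T(x_2,y_2)$ and $p_2=T(x_1,y_2)T(x_2,y_1)$.

Rotate the variables to the upper half plane and let the second pair become real, with product $u$. A real polynomial $A_0+A_1z+A_2z'+A_3zz'$ without zeros in the upper half planes satisfies $A_1A_2\ge A_0A_3$. Here this reads
$$T(x_1,y_1)+(p_2-p_1-T_4)\,u+T(x_2,y_2)\,T_4\,u^2\ge0$$
for every real $u$. The discriminant condition is
$$|T_4-p_1-p_2|\le2\sqrt{p_1p_2}. \tag{10}$$

The second ingredient is the Yangian generator of Uglov and Korepin [14], adapted to unequal bonds and cut off at a range $\rho_1$. With $\sigma=\pm1$, define
$$J_n=\sum_\sigma\sigma\,(b_{n\sigma}-b^\dagger_{n\sigma}),\qquad C_{ij}=S_i^+S_j^--S_i^-S_j^+,$$
$$u_\rho(s)=\mathrm{sgn}(s)\max\Bigl\{0,\,1-\frac{|s|-1}{\rho}\Bigr\},\qquad Y=\sum_nt_nJ_n-U\sum_{i<j}u_{\rho_1}(j-i)\,C_{ij}.$$
Write $H_U$ for the repulsion. Since $C_{n,n+1}=b^\dagger_{n\uparrow}b_{n\downarrow}-b_{n\uparrow}b^\dagger_{n\downarrow}$, direct computation gives
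$$\Bigl[-\sum t_nk_n,\sum t_nJ_n\Bigr]=4\sum_n(t_n^2-t_{n-1}^2)S^z_n=16\delta M,\qquad [H_U,J_n]=-U[k_n,C_{n,n+1}],$$
$$[M,J_n]=(-1)^nk_n,\qquad [M,C_{ij}]=\bigl((-1)^i-(-1)^j\bigr)(S_i^+S_j^-+S_i^-S_j^+).$$
The two terms related by the second formula cancel in $[H,Y]$. Thus $\langle[H,Y]\rangle=0$ becomes
$$\frac{16\,\delta\langle M\rangle}{h}=\langle O\rangle+\delta\sum_n\langle k_n\rangle-U\langle Q_{\rho_1}\rangle-\frac{\langle\mathcal R\rangle}{h}, \tag{11}$$
where
$$O=\sum_n(-1)^nk_n,\qquad Q_\rho=\sum_{i,j}(-1)^iu_\rho(j-i)\,(S_i^+S_j^-+S_i^-S_j^+).$$
The remainder $\mathcal R$ comes from $k_n$ acting on pairs with just one site in the bond $n$. Because $k_n$ commutes with $\mathbf S_n+\mathbf S_{n+1}$, only the slope of $u_{\rho_1}$ survives. So $\mathcal R$ is $1/\rho_1$ times a sum over $n$ of bounded bond operators, each multiplied by the total $S^\pm$ of $2\rho_1$ neighboring sites.

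The idea is that (a) makes the left side of (11) large, and that no term on the right can match it unless $F$ is large. Choose $a$ with $2/(1+\varepsilon)<a<2$. By (a), $G(h)/h^a\to\infty$ as $h\to0$, while $G(h)\le h/2$ always. Maximizing $G(h)/h^a$ over $h\ge h_0$ and letting $h_0\to0$ produces arbitrarily small $h$ with
$$G(h)\ge h^a,\qquad G(h')\le G(h)(h'/h)^a\quad\text{for all }h'\ge h .$$
For such an $h$ put $\theta=2/a-1\in(0,1)$ and
$$\xi=G(h)^{-1/2},\quad \Pi=\frac1{h\xi},\quad \delta=\frac{\Pi^{-\theta/4}}{\xi},\quad r=\lfloor\xi\,\Pi^{-1/2}\rfloor,\quad\rho_1=\lceil h^{-6}\rceil .$$
Then $h^{a/2-1}\le\Pi\le h^{-1/2}\le\xi\le1/h$. In particular $\log(1/h)\le C\log\Pi$.

Suppose that $F(4\delta)\le G(h)/2$. Take $L$ to be a sufficiently large multiple of $8r$. By (2) and concavity, $m\le Ch\Pi^2$ at every alternation $\delta'\in[0,\delta]$. At $\delta'=\delta$ they also give
$$m\ge\tfrac13h\Pi^2,\qquad \langle O\rangle/L\le C\,G(h)/\delta=C\delta\,\Pi^{\theta/2}. \tag{12}$$

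Some bounds valid for all $\delta'\in[0,\delta]$ come next. The identity $[H,\sum S_n^\mp]=\pm h\sum(-1)^nS^\mp_n$ gives $\sum_{i,j}\int d\tau\,T((i,\tau),(j,0))=2\langle M\rangle/h$. By positivity and period two, every row and column sum is at most $C\Pi^2$. The matrices $\langle S_i^\pm\mathcal GS_j^\mp\rangle$ therefore have norm at most $C\Pi^2$.

For the normalized Fourier modes $S^\pm_q$, with $|q|\le\pi$, the double commutator with $H$ is at most $C(q^2+hm)$. With the Schwarz inequality this gives
$$\bigl\|(H-E)^{1/2}S_q^\pm\Psi\bigr\|\le C(|q|+1/\xi),\qquad \|S_q^\pm\Psi\|^2\le C\Pi\,(|q|+1/\xi). \tag{13}$$
In the same way, the total $S^\pm$ of $2\rho_1$ sites has squared norm at most $C\rho_1\Pi$ on $\Psi$. Hence $|\langle\mathcal R\rangle|/hL\le C\rho_1^{-1/2}\Pi^{1/2}/h\le\delta$.

Consider the long range part of $Q_{\rho_1}$. The kernel $u_{\rho_1}-u_r$ is piecewise linear, with a bounded number of slope changes of size $O(1/r)$. Its Fourier transform is thus at most $C\min\{\rho_1,1/|q|,1/rq^2\}$. The operator $Q_{\rho_1}-Q_r$ pairs the modes $q+\pi$ and $q$. Apply the Schwarz inequality with $\mathcal G$ on the first mode and $H-E$ on the second, and sum over $q$ using (13). This yields
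$$|\langle Q_{\rho_1}-Q_r\rangle|/L\le\frac{C\,\Pi\log\Pi}{r}\le C\delta\,\Pi^{3/2+\theta/4}\log\Pi. \tag{14}$$

The short range part is handled through its susceptibility. Write $Q_r=\sum c_{ij}S_i^+S_j^-$, where $c=\Sigma u-u\Sigma$, $u_{ij}=u_r(j-i)$ and $\Sigma=\mathrm{diag}((-1)^i)$. Then $2\langle Q_r\mathcal GQ_r\rangle$ is the time integral of the connected correlation of $Q_r$. By (10), each four point function in it equals the exchange term $p_2$, up to an error $2\sqrt{p_1p_2}$.

For the errors, bound $\sqrt{p_2}$ by the mean of its two factors. Their total is at most $CL\Pi^2A^2$, where
$$A=\max_i\sum_{0<|j-i|\le r}T((i,0),(j,0))^{1/2}.$$

The exchange terms are summed with their signs. They give a quadratic form in $c$, built from the two positive matrices $\langle S_i^\pm e^{-\tau(H-E)}S_j^\mp\rangle$, which decrease with $\tau$. Treat $\Sigma u$ and $u\Sigma$ separately. In each case bound the matrix adjacent to $u$ by its value at $\tau=0$, and integrate the other one over $\tau$. The result is at most $C\Pi^2\sum_{q,\pm}|\hat u_r(q)|^2\|S^\pm_q\Psi\|^2$. Since $|\hat u_r(q)|\le C\min\{r,1/|q|\}$, eq. (13) gives
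$$\langle Q_r\mathcal GQ_r\rangle/L\le C\Pi^2\bigl(A^2+\Pi\log\Pi\bigr). \tag{15}$$

It remains to bound $A$. Begin with
$$\Omega=\max_i\sum_{|j-i|\le r}\int_0^rd\tau\,T((i,\tau),(j,0)).$$
Put $\ell=4r$ and $h'=h(\xi/\ell)^{2/a}\ge h$, and add a staggered field $h'$ along $x$ on one block of $\ell$ sites.

Reflection through a bond, combined with particle–hole conjugation, preserves staggered fields in the $xz$ plane. The ring with this flux is reflection positive [6,11]. By the chessboard estimate, the added field lowers the energy by at most $\ell$ times the lowering per site which it causes on the whole ring. On the whole ring it amounts to a staggered field of strength $\sqrt{h^2+h'^2}$. By (2), the lowering per site is then at most $F(2\delta)+G(4h')\le C/\ell^2$.

So the perturbed evolution over a time $\ell$, multiplied by $e^{\ell E}$, has expectation at most $C$ in $\Psi$. Its Dyson series has nonnegative terms, and the second order term is at least $c\,h'^2\ell^2\Omega$. Therefore
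$$\Omega\le C/(h'\ell)^2\le C\,\Pi^{2-\theta}. \tag{16}$$

To pass to equal times, fix two sites at distance $s\ge1$ and write $T(\tau)$ for their correlation. It extends analytically to each of the half planes $\mathrm{Re}\,\tau>0$ and $\mathrm{Re}\,\tau<0$, with modulus at most 1. Its jump at $\tau=it$ is a commutator. By the Lieb–Robinson bound [15], this jump is at most $C|t|e^{-cs}$ for $|t|\le4cs$.

Apply Cauchy's formula on the disc of radius $4cs$. On $[0,cs]$, the function $T$ is then within $Cse^{-cs}$ of a function which is analytic and bounded by $C$ for $|\tau|\le2cs$. That function is within $h^{10}$ of a polynomial of degree $C\log\Pi$. A polynomial of degree $n$ on an interval is bounded by $Cn^2$ times the mean of its modulus. Hence
$$T(0)\le C\log^2\Pi\,\Bigl[\frac1s\int_0^sT(\tau)\,d\tau+se^{-cs}+h^{10}\Bigr].$$
The Schwarz inequality gives $A^2\le C\log r\,\max_i\sum_{0<|j-i|\le r}|j-i|\,T((i,0),(j,0))$. With (16) we conclude that $A^2\le C\,\Pi^{2-\theta}\log^3\Pi$.

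At $\delta'=0$ both $\langle O\rangle$ and $\langle Q_r\rangle$ vanish, by translation combined with a spin flip. Their derivatives in $\delta'$ are $2\langle O\mathcal GO\rangle$ and $2\langle Q_r\mathcal GO\rangle$. Integrate up to $\delta$, and use the Schwarz inequality together with (12) and (15):
$$\frac{|\langle Q_r\rangle|}{L}\le C\bigl(\delta\,\Pi^{\theta/2}\bigr)^{1/2}\bigl(\delta\,\Pi^{4-\theta}\log^3\Pi\bigr)^{1/2}=C\delta\,\Pi^{2-\theta/4}\log^{3/2}\Pi. \tag{17}$$

By (12), the left side of (11) is at least $5\delta\Pi^2L$. By (12), (14), (17) and the bound on $\mathcal R$, the right side is $o(\delta\Pi^2L)$ as $h\to0$. This is a contradiction, so for the small $h$ chosen above
$$F(4\delta)>\tfrac12G(h)=\tfrac12\,\delta^2\,\Pi^{\theta/2}.$$
Finally $\delta\ge h$, so that $\Pi\ge\delta^{a/2-1}$. This proves (b).

&nbsp;

Part (c) follows from one more use of the slice kernels, in the spirit of ref. [6]. Let $\mathcal E(t,t')$ be the total energy per site of the infinite chain with alternating hopping constants $t,t'\ge0$, and let $\mathcal E_*$ be its minimum. The best uniform geometry has $t>0$, since the elastic energy decreases on $[0,1]$ and hopping cannot raise the electronic energy. Apply (b) with repulsion $U/t$. Some alternation then gains more than its elastic cost $\gamma\delta^2$, so the minimum is not uniform. By continuity and coercivity, there are $c,d>0$ such that $\mathcal E(t,t')\ge\mathcal E_*+c$ whenever $|t-t'|\le d$.

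For an open chain of $N$ sites, put $t_0=t_N=0$ and take slices of one site, sharing each hopping weight equally between its two sites. The end kernels have rank one, so the partition function is at most the product of the operator norms of the kernels. Each norm is the partition function per site of the corresponding infinite alternating chain. At zero temperature this gives, for every state and geometry,
$$E_T\ge\sum_{n=1}^N\mathcal E(|t_{n-1}|,|t_n|)-\gamma. \tag{18}$$
The minimum of $E_T$ is at most $N\mathcal E_*+C$, and (c) follows.

The relaxed $1\,^1B_u$ and $2\,^1A_g$ states, and any other fixed level, have excitation energies bounded in $N$: a few sites can be cut off at the ends to carry the excitation. By (18), their geometries are close to an optimal alternating pattern at all but a bounded number of sites.

In summary, given the Mott gap and the spin susceptibility of the exactly solved uniform chain, no on-site repulsion removes the Peierls instability, however stiff the lattice. The picture drawn in ref. [2] from eight sites, of a dimerized chain whose excited states carry a few lattice defects, holds in this sense for every length. The argument has limits. It gives (b) along a sequence only, with an exponent far from the expected $4/3$ [4]. It does not cover a nearest neighbor repulsion, and it neither determines the shape of the defects nor locates the $1\,^1B_u$–$2\,^1A_g$ crossing.

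&nbsp;

**References and Notes**

[1] H.C. Longuet-Higgins and L. Salem, Proc. Roy. Soc. (London) **A251**, 172 (1959); W.P. Su, J.R. Schrieffer and A.J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[2] G. Rossi, arXiv:cond-mat/9312053.

[3] S.N. Dixit and S. Mazumdar, Phys. Rev. B **29**, 1824 (1984); R.J. Bursill and W. Barford, Phys. Rev. Lett. **82**, 1514 (1999).

[4] M.C. Cross and D.S. Fisher, Phys. Rev. B **19**, 402 (1979); M. Dzierzawa and C. Mocanu, arXiv:cond-mat/0504078.

[5] T. Kennedy and E.H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).

[6] E.H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).

[7] E.H. Lieb and F.Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968); Physica A **321**, 1 (2003). For $U>4(1+\sqrt2)$ there is a proof independent of the Bethe ansatz: T. Grover, arXiv:2612.19847.

[8] M. Takahashi, Prog. Theor. Phys. **42**, 1098 (1969); H. Shiba, Phys. Rev. B **6**, 930 (1972). Statements (i) and (ii) are taken from refs. [7,8] and are not rederived here. They are used only in the proof of (a).

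[9] E.H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[10] Loop representations with random orientations are used for spin chains by M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994). Charge loops appear in Grover's paper cited in [7].

[11] J. Fröhlich, R. Israel, E.H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978). For fermions see E.H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994). The statement used for (16) is that the ground state energy is at least the mean of the two energies obtained by reflecting either half of the ring.

[12] M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999).

[13] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942. The contraction step follows T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970), and E.H. Lieb and A.D. Sokal, Commun. Math. Phys. **80**, 153 (1981). For the coefficient inequality see P. Brändén, Adv. Math. **216**, 302 (2007).

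[14] D.B. Uglov and V.E. Korepin, Phys. Lett. A **190**, 238 (1994). They show that the generator commutes with the hamiltonian of the infinite uniform chain.

[15] E.H. Lieb and D.W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
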